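# Rate of consensus in the Axelrod model with many features

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Axelrod model is a variant of the voter model in which each individual has $F$ cultural features, each with $q$ possible states, and neighbors interact at a rate equal to the fraction of features they share. Lanchier and Schweinsberg proved that the one-dimensional model clusters when $q=2$, without a rate. We find the exact rate for every $q\ge2$, as soon as $F$ exceeds a fixed power of $q$. The probability that two neighbors disagree on a given feature at time $t$ is asymptotic to $(1-1/q)/\sqrt{\pi(1-1/F)t}$. Moreover, the features decouple and behave at large times like independent voter models.

## 1. Introduction

Much of what is known about the voter model [2, 5] comes from its duality with coalescing random walks. In one dimension, duality shows both that the population approaches a consensus and how fast it does so. It is lost when the frequency of interaction depends on the opinions themselves. The best known model of this kind is due to Axelrod [1]. In it, similar individuals interact more often, and individuals with nothing in common do not interact.

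The state at time $t$ is a map $\eta_t:\mathbb Z\to\{1,\dots,q\}^F$, where $\eta_t(x,i)$ is the state of feature $i$ at vertex $x$. If two neighbors disagree on exactly $j\ge1$ features, then each copies the other on each of these features at rate $r(j)/2$, where
$$r(j)=\frac1j-\frac1F .$$
The initial states $\eta_0(x,i)$ are independent and uniform. The model *clusters* if $P(\eta_t(x)=\eta_t(y))\to1$ for all $x,y$.

Vilone, Vespignani and Castellano [10] predicted clustering for $F>q$ and coexistence for $F<q$. Lanchier [7] proved clustering for $F=q=2$. Lanchier and Schweinsberg [9] extended this to $q=2$ and all $F$, by a parity and symmetry argument that gives no rate. In the other direction, Lanchier and Scarlatos [8] proved that the model fixates and does not cluster when $F\le cq$, where $c=e^{-c}\approx0.567$.

Our result describes how consensus is reached when there are many features. Write $r_1=r(1)=1-1/F$. Let $\bar\eta_t$ be the process, with the same initial law, in which each vertex copies each feature of each neighbor at rate $r_1/2$. Its features are independent voter models.

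**Theorem 1.** *There is an absolute constant $A$ such that, for all $q\ge2$ and $F\ge q^A$, the following hold for some $\gamma=\gamma(F,q)>0$.*

*(a) For each feature $i$, as $t\to\infty$,*
$$P\big(\eta_t(0,i)\ne\eta_t(1,i)\big)=\frac{1-1/q}{\sqrt{\pi(1-1/F)\,t}}\,\big(1+O(t^{-\gamma})\big).$$

*(b) For each $m$, the total variation distance between the laws of $(\eta_t(x_1),\dots,\eta_t(x_m))$ and $(\bar\eta_t(x_1),\dots,\bar\eta_t(x_m))$ is $O(t^{-\gamma})$, uniformly in $x_1,\dots,x_m\in\mathbb Z$.*

In particular the model clusters, and on the scale $\sqrt t$ its correlations of every order are asymptotically those of $F$ independent voter models.

Some lower bound on $F$ is necessary. By [8] it must be at least linear in $q$. Also, clustering alone does not imply (b). When $F=q=2$ and the states are written $\pm1$, the product of the two features is itself a voter model [7]. Its two-point function is therefore that of one voter model, rather than the square predicted by (b).

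The condition in Theorem 1 is not expected to be optimal. We do not reach $F\ge Cq$, and $A$ is large, so for $q=2$ and small $F$ we obtain no rate.

The main obstacle is that edges of total disagreement are frozen, and that they are created as well as destroyed. Section 2 gives estimates on the disagreements that hold from every configuration. Section 3 shows that an edge is very unlikely to freeze before a time polynomial in $F$. This starts a multiscale argument in Section 4, which shows that frozen regions are eroded faster than they merge. The recursion there is inspired by the subcritical phase of the Derrida–Retaux model [3]. Section 5 compares the process with $\bar\eta$.

## 2. Systems of annihilating-coalescing random walks

We use the representation of [9]. Call the points of $\mathbb Z+1/2$ *sites*. Put a particle at site $u$ and level $i$ when $\eta_t(u-1/2,i)\neq\eta_t(u+1/2,i)$, and let $\zeta_t(u)$ be the number of particles at $u$. Each of them jumps at rate $r(\zeta_t(u))$, to the left or right with equal probability. As in [8], a site with $F$ particles is a *blockade*, and the particles outside blockades are *active*.

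By [8, Lemma 3], given the past of the particle system, a collision between two particles of the same level is an annihilation with probability
$$p=1/(q-1)$$
and a coalescence otherwise. The particle system is therefore Markov. We construct it from rate one clocks at the sites, with independent marks that determine the jumps and their outcomes. We often view a jump as a displacement followed by a possible collision.

Influence spreads at finite speed [4]. Except on an event of probability $Ce^{-T}$, the evolution in an interval during a time $T$ is unchanged if the clocks beyond distance $CT$ are switched off. The exceptional event depends only on the remaining clocks.

In Sections 2–4, $c$ and $C$ are absolute positive constants, $F$ is larger than an absolute constant, and
$$q\le\kappa:=F^{1/1400}.$$
Both conditions on $F$ follow from $F\ge q^A$ for large $A$. We omit integer parts.

For an interval $I$, let $\lambda I$ be its concentric dilation by $\lambda$, and let $K_{s,t}(I)$ be the number of particles destroyed in $I$ during $(s,t]$. Summing over the occupied sites $u\in I$, with $\zeta=\zeta_t(u)$, set
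$$N_t(I)=\sum\zeta,\qquad R_t(I)=\sum\zeta\,r(\zeta),\qquad \Gamma_t(I)=\sum\zeta(\zeta-1)\,r(\zeta).$$
Each site contributes at most $1$ to the jump rate $R$, and each active particle at least $F^{-2}$. Each site with $2\le\zeta<F$ contributes at least $1/2$ to $\Gamma$.

We will need to multiply probabilities of failure in different regions. The next definition makes this possible.

**Definition.** A *cost* carried by a space-time box $I\times[s,t]$ is a random variable $Y=1+\log^+\sup M$. Here $M$ is a nonnegative supermartingale of finite variation on $[s,t]$, with $M_s\le1$, that jumps only when a clock in $I$ rings.

**Lemma 2.**

*(i) Every cost satisfies $P(Y\ge1+y)\le e^{-y}$. Given $m$ costs carried by one box, there is a cost $Y$ carried by that box such that each of them is at most $Y+\log m$.*

*(ii) Suppose that the boxes carrying $Y_1,\dots,Y_m$ split into a bounded number of families of disjoint boxes. Then $E\exp(\sum\alpha_jY_j)\le\exp(C\sum\alpha_j)$ whenever $0\le\alpha_j\le c$.*

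*(iii) Let $\Phi$ be a process driven by the clocks of a box, with values in an interval of length $b$. Suppose that between two stopping times its drift is at least $G-G'$, where $G,G'\ge0$. Then, over this period, $\int G\le2\int G'+2bY$ for a cost $Y$ carried by the box.*

*Proof.* For (i), use the maximal inequality, and average the $m$ supermartingales.

For (ii), we may assume that each supermartingale starts at $1$, and we extend it by constants outside its time interval. For disjoint boxes these processes have no common jumps, so their product is a supermartingale. This remains true if each is stopped at its own time. Hence $P(Y_j\ge1+y_j\text{ for all }j)\le\exp(-\sum y_j)$. Integrate this bound, and apply Hölder's inequality across the families.

For (iii), assume $0\le\Phi\le b$. Then $(2b-\Phi)\exp\int(G/2b-G'/b)$ is a supermartingale, and we divide it by its initial value. $\square$

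For each interval $I$ of length $w$, fix a ramp $\varphi_I$ that increases from $0$ to $1$ across $I$, with $|\varphi_I'|\le C/w$ and $|\varphi_I''|\le C/w^2$. The *flux* through $I$ during $(s,t]$ is the sum of the increments of $\varphi_I$ over all displacements in this period. If $\varphi$ is a compactly supported cutoff built from ramps, and $N(\varphi),K(\varphi)$ are the counts weighted by $\varphi$, then
$$N_t(\varphi)+K_{s,t}(\varphi)=N_s(\varphi)+\text{the signed sum of the fluxes through its ramps}.\tag{1}$$

**Lemma 3.** *Let $I$ have length $w\ge10$, let $\sigma$ be a stopping time and let $T\ge1$. Each of the following holds on $[\sigma,\sigma+T]$ for some cost $Y$.*

*(a) $\int R(I)\le CF(w^2+T)\,Y$.*

*(b) If $T\ge w^2$, then $\int R(I)\le CFT\,(w^2/T)^{1/4}\,Y$.*

*(c) For all $t$, $\;N_t(I)+K_{\sigma,t}(I)\le N_\sigma(I)+CF\log(2+T)\,Y$.*

*(d) The flux through $I$ during any subperiod has absolute value at most $CF(1+T/w^2)\,Y$.*

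*(e) Until $N(3I)$ exceeds $n$, we have $\int\Gamma(I)\le Cn^2w\,Y+C(n/w)\int R(3I)$.*

*The cost is carried by the sites within distance $Cw$ of $I$ in (a), (d) and (e), and within distance $C(w+\sqrt T)$ in (b) and (c).*

*Proof.* In (a)–(c) we define a function of one level, sum it over the levels, and apply Lemma 2(iii).

(a) Take $\Psi$ with $0\le\Psi'\le1$ and $|\Psi''|\le C/w$, such that $\Psi'=1$ within distance $1$ of $I$ and $\Psi'=0$ outside $2I$. The particles of a level cut the line into gaps, which we measure by increments of $\Psi$. The sum of their squares is at most $4w^2$.

Consider a particle whose adjacent gaps have sizes $g,g'$. A displacement by $\delta$ in the coordinate $\Psi$ changes the sum by $2\delta(g-g')+2\delta^2$. The mean of $\delta$ is $O(1/w)$, and $\delta^2=1$ in $I$. Collisions cannot decrease the sum. Since the gaps add up to at most $2w$, the drift is at least twice the jump rate of the level in $I$, minus $C$.

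(b) Let $D=\sqrt T$. By (a), we may assume $D\ge10w$. Put $g=\sqrt{wD}$ and $\varepsilon=\sqrt{w/D}$. Take $\Psi$ as above for the interval $I'$ of length $D$ concentric with $I$. Split the jump rate of the level in $I$ as $R'+R''$, where $R'$ comes from the particles adjacent to a gap of size at most $g$.

Let $f(x)=x-x^2/4g$ for $x\le2g$ and $f(x)=g$ beyond. Let $Q'\le2D$ be the sum of $f$ over the gaps. Since $f$ is concave and subadditive, the drift of $Q'$ is at most $-R'/4g$, plus $C/D$ times the jump rate of the level in $3I'$.

For $u\in I$, multiply the $\Psi$-distances from $u$ to the nearest particles on its two sides, the product being $0$ if $u$ is occupied. Let $Q''\le CwD^2$ be the sum of these products. An empty site contributes drift at least $-C$. An occupied site contributes at least its jump rate times the mean of its two gaps. Thus $Q''$ has drift at least $gR''-Cw$.

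Summed over the levels, $Q''/g-4gQ'$ has oscillation at most $C\varepsilon FD^2$ and drift at least $R(I)-C\varepsilon(F+R(3I'))$. Now use (a) for $3I'$.

(c) Let $D=\sqrt T+1$, and set
$$h(x)=\sin\big(\pi\min(x,D)/2D\big).\tag{2}$$
For $x\ge1$, the average of $h(x\pm1)$ is $(1-\delta_x)h(x)$ with $0\le\delta_x\le C/D^2$.

Measure positions from the rightmost site of $I$. The particles at positive positions at time $\sigma$ are called *outer*. A particle ceases to be outer when it reaches $0$, which we call an *entry*, or when it collides with a particle that is not outer. If $x_1<x_2<\cdots$ are the outer particles of a level, completed by $x_0=0$ and a last point at infinity, put
$$V=\sum_{j\ge1}\Big(1-\frac{h(x_{j-1})}{h(x_j)}\Big)\le1+\log D.$$
Removing a particle cannot increase $V$, and an entry lowers it by $1$ after the displacement. By convexity of $1/x$, displacements of $x_j$ contribute drift at most $\delta_{x_j}(1-h(x_{j-1})/h(x_j))$. So the drift of $V$ is at most $CV/D^2$ minus the rate of entries.

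This bounds the integrated rate of entries by $CF\log(2+T)Y$. Their number obeys the same bound, because $\exp(\text{number}-2\int\text{rate})$ is a supermartingale. The same holds on the left of $I$. Finally, only entries increase the number of particles that are not outer, and only such particles are present or destroyed in $I$.

(d) The processes $\exp(\pm\text{flux}-Cw^{-2}\int R(3I))$ are supermartingales. Apply (a).

(e) Let $G(u,v)$ be the Green function of the discrete Laplacian on an interval concentric with $I$, extended by zero and averaged over half-lengths between $w$ and $1.4w$. Then $0\le G\le Cw$ and
$$\Delta_uG(u,v)\le-\mathbf 1\{u=v\in I\}+(C/w)\mathbf 1\{u,v\in3I\}.$$
Sum $G$ over the ordered pairs of distinct particles of all levels. The sum is at most $Cn^2w$, and collisions can only decrease it. Its drift is at most $-\Gamma(I)+C(n/w)R(3I)$. $\square$

## 3. Showing that no site freezes early

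Call an event *negligible* if its probability is at most $\exp(-F^c)$. A union of $F^C$ negligible events is negligible. In this section we discard such events, and statements about all vertices or intervals refer to those within distance $F^C$ of the origin. In particular, all the costs that we use are at most $\sqrt\kappa$.

**Proposition 4.** *The event that a given site is a blockade at some time up to $t_0:=F^{10000}$ is negligible.*

We show that larger and larger intervals are emptied at many levels, and that these levels cannot all return quickly. On scales below $F$ we also need to know that the particles are not too slow.

**Lemma 5.** *Outside a negligible event, up to time $T_*=F^2\kappa^{-4}$, any two vertices at distance at most $F$ agree on at least $F/2q$ features.*

*Proof.* Let $A_x$ be the number of features shared by $x$ and $0$. Put $\beta=\kappa^2/F$ and
$$m(t)=\sum_{x\ne0}e^{-|x|/F}\,E\,e^{-\beta A_x}.$$
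Take neighbors $x,x'\neq0$. Let $n_+$ count the features on which $x'$ agrees with $0$ and $x$ does not, and let $n_-$ count the reverse. By symmetry assume $j=n_+-n_-\ge0$, so that $A_{x'}=A_x+j$.

Let $r$ be the jump rate of a particle between $x$ and $x'$, so that $r(n_++n_-)\le1$. Copying between these two vertices gives $e^{-\beta A_x}+e^{-\beta A_{x'}}$ the drift
$$\frac r2\Big[n_-(e^\beta+e^{-\beta}-2)\big(e^{-\beta A_x}+e^{-\beta A_{x'}}\big)+j(e^\beta-1)e^{-\beta A_x}\big(e^{-\beta j}-e^{-\beta}\big)\Big].$$
The second term is nonpositive. The difference between the weights of $x$ and $x'$ adds a relative error $C\beta/F\le C\beta^2$. When a neighbor of $0$ copies $0$, the contribution to $m'$ is negative. By translation and reflection invariance, updates of $0$ contribute as much as updates of $x$.

Hence $m'\le C\beta^2m$, and for $t\le T_*+1$,
$$m(t)\le Cm(0)\le CF\exp(-0.9\,\beta F/q).$$
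It follows that $P(A_x<F/2q)\le CFe^{-0.4\kappa}$ for $0<|x|\le F$ at each such time. Once this event occurs, it persists for one unit of time with probability at least $e^{-2}$. Integrating over time completes the proof. $\square$

Call an interval *thin* if it contains at most $2F$ particles and is empty at $F/4q$ or more levels.

**Lemma 6.** *Outside a negligible event, every interval of length $F^{0.99}$ is thin at some time before $T_*$.*

*Proof.* Call an interval *sparse* if its number of particles exceeds its number of occupied levels by at most $F/4q$. We show by induction on $j\le1386$ that every interval $I$ of length $w=\kappa^j$ is sparse at some time before $s_j=2\kappa^9Fw$. Note that $\kappa^{1386}=F^{0.99}$ and $s_{1386}\le T_*$.

At time $s_{j-1}$, every interval of length $\kappa^{j-1}$ has at most $\kappa F$ particles. This is trivial for $j=1$, and otherwise follows from the induction hypothesis and Lemma 3(c). By Lemma 3(c) again, during $[s_{j-1},s_j]$ the number of particles in $300I$ and the number destroyed there are at most $C\kappa^2F$.

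If $I$ is not sparse, start a *round* by tagging $n=F/8q$ disjoint pairs of particles in $I$, each pair being consecutive in its level. Retire a pair when one of its members is involved in a collision or reaches distance $W=100w$ from the center of $I$. The round ends when half the pairs have retired.

Measure positions from the center of $I$. For a pair $x<y$, the function
$$H=4W(y-x)+2xy=x^2+y^2+(y-x)(4W-y+x)$$
is a nonnegative martingale up to retirement. It starts below $W^2/20$ and is at least $W^2$ upon exit. The product of $1+H/W^2$ over the pairs is a martingale, so $n/4$ or more pairs exit with probability at most $e^{n/20}2^{-n/4}$. A collision retires at most two pairs. Outside a negligible event, each round therefore destroys at least $n/8$ particles, and there are at most $C\kappa^3$ rounds.

To bound the length of a round, sum over the unretired tagged particles to form
$$V=\sum_{\text{pairs of particles}}\big(2W+2-|x-y|\big)+\frac Fw\sum_{\text{particles}}\big((W+1)^2-x^2\big)\in[0,CF^2w].$$
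Retirements decrease $V$. Let $m_u$ be the number of these particles at $u$. Lemma 5 gives $r(\zeta)\ge1/(2q\zeta)$. Since $w\le F$, the drift of $-V$ is at least
$$\sum_um_u^2\,r(\zeta(u))\ \ge\ \frac1{2q}\,\frac{(\sum_um_u)^2}{N(300I)}\ \ge\ cF\kappa^{-5}.$$
By Lemma 2(iii), a round lasts at most $C\kappa^{5.5}Fw$. So $I$ is sparse within time $\kappa^9Fw$, which completes the induction.

Finally, take a sparse interval of length $F^{0.99}$ whose ends are vertices. These vertices agree on at least $F/2q$ features. None of the corresponding levels has exactly one particle in the interval, and at most $F/4q$ have more than one. So the interval is thin. $\square$

**Lemma 7.** *Suppose that at a stopping time $n$ levels have no particle within distance $w$ of the site $u$, and let $T\ge w^2\geq 1$. The conditional probability that $u$ is a blockade within the next $T$ units of time is at most $\exp(-cnw^2/T)$.*

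*Proof.* For each such level $i$, let $x_i,y_i$ be the distances from $u$ to its nearest particles on the two sides. With $h$ as in (2), put $\pi_i=e^{C(t-T)/T}h(x_i)h(y_i)$ until the level visits $u$, and $\pi_i=0$ afterwards. Each $\pi_i$ is a submartingale in $[0,1]$ that starts above $cw^2/T$. Different levels do not jump together, so $\prod(1-\pi_i)$ is a supermartingale. It equals $1$ when $u$ is a blockade. $\square$

On scales above $F$, large piles of particles dissolve.

**Lemma 8.** *Let $I$ have length $w\ge F^{1.04}$ and let $T=F^{0.2}w^2$. The following holds outside a negligible event. If $9I$ contains no blockade and at most $F^{1.06}$ particles throughout $[T/2,T]$, then $N(I)\le F^{0.99}$ at some time in this period.*

*Proof.* Lemma 3(b) bounds the time average of $R(9I)$ by $F^{0.951}$. Lemma 3(e) then bounds that of $\Gamma(3I)$ by
$$C\sqrt\kappa\,F^{2.12}w/T+CF^{2.011}/w\le F^{0.98}.$$
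Call a site *heavy* if $\zeta>0.9F$. The other sites of $3I$ hold at most $2R(3I)+20\Gamma(3I)$ particles. For at least half of the period, this number is at most $F^{0.99}$. It suffices to show that at one of these times $I$ has no heavy site.

For vertices $x\le y$, let $a(x,y)$ be the number of levels with no particle between them. Let $H(a)=\sum_{j=1}^a1/j$. Take a $C/w$-Lipschitz cutoff $\psi$ that equals $1$ on $3I$ and $0$ outside $5I$, and put
$$\Phi=\sum_{x<y}\psi(x)\psi(y)H(a(x,y))\le Cw^2\log F.$$
Collisions cannot decrease $\Phi$. A displacement changes only the terms in which it crosses $x$ or $y$.

Fix $x$ and a site $u=y+1/2>x$. Write $a=a(x,y)$ and $a'=a(x,y+1)$. Exactly $m=a-a'$ levels have their first particle to the right of $x$ at $u$. If $m\ge1$, their jumps contribute to the drift at least
$$\psi(x)\,\frac{m\,r(\zeta(u))}2\Big[\psi(y+1)\Big(\frac1{a'+1}-\frac1a\Big)-\frac{|\psi(y+1)-\psi(y)|}a\Big].\tag{3}$$
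The first term in the bracket is nonnegative. Since $\sum_um/a\le H(F)$, the second contributes at least $-C\log F$ in total. Crossings of $x$ are treated symmetrically.

Suppose that $I$ has a heavy site at one of the times selected above. For $x$ in the left third of $3I$, let $u$ be the first heavy site to its right. Then $m\ge0.8F$ and $a'\le F-\zeta(u)\le0.1F$. As $u$ is not a blockade,
$$r(\zeta(u))\ge\frac{F-\zeta(u)}{F^2}\ge\frac{a'+1}{2F^2}.$$
The positive terms in (3) then add up to at least $cw/F\ge cF^{0.04}$. By Lemma 2(iii), the time average of their sum is at most $C\sqrt\kappa\log F$. So these times fill less than a quarter of the period. $\square$

*Proof of Proposition 4.* Put $w_n=F^{0.99+0.05n}$ and $T_n=F^{0.2}w_n^2$. We show by induction that every interval of length $w_n$ is thin at some time up to $T_n$, and that there is no blockade up to $T_{n+1}$.

For $n=0$, Lemma 6 gives thinness before $T_*\le T_0$, and Lemma 5 excludes blockades until then. For $n\ge1$, the induction hypothesis excludes blockades up to $T_n$. Together with Lemma 3(c), it also bounds the number of particles in an interval of length $9w_n$ during $[T_n/2,T_n]$ by $10\kappa F^{1.05}\le F^{1.06}$. Lemma 8 then gives thinness.

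In both cases, apply Lemma 7 at the center of the interval, from the time at which it is thin. A blockade appears there by time $T_{n+1}$ with probability at most $\exp(-cF^{0.7}/q)$. A bounded number of steps reaches $t_0$. $\square$

## 4. Showing that blockades are eroded

Set
$$\Lambda=F^{100000},\qquad t_k=\Lambda^{2k}t_0,\qquad\ell_k=\Lambda^kFt_0,\qquad d_k=t_k^{1/10},\qquad\theta=\Lambda^{-5},\qquad z=(\log F)^2.$$
The ratio $\rho=\ell_k^2/t_k=F^{10002}$ does not depend on $k$. Divide the line into nested *$k$-blocks* of length $\ell_k$.

**Proposition 9.** *For every $k$-block $B$,*
$$E\exp\big(\theta N_{t_k}(B)\big)\le C\qquad\text{and}\qquad P\big(B\text{ contains a blockade at some time in }[t_k,t_{k+1}]\big)\le Ce^{-ck}.$$

We first show that blockades rarely appear far from existing ones.

**Lemma 10.** *Let $T\ge F^{999}$. From any configuration, the probability that the first blockade within distance $T$ of the site $u$ appears at $u$ during $[T,T+1]$ is at most $T^{-F/9}$.*

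*Proof.* Stop the process at time $T+1$, or at the first blockade within distance $T$. Let $D=T^{0.51}$ and let $I$ be the interval of length $4D$ centered at $u$. Except with probability $C\exp(-T^{0.005})$, the costs below are at most $T^{0.005}$.

Lemma 3(a) gives $\int R(3I)\le T^{1.03}$. Unless the process has already stopped, there is thus a first time $\sigma\le T/2$ at which $N(3I)\le T^{0.035}$. From then on, parts (c) and (e) give $N(3I)\le T^{0.04}$ and $\int\Gamma(I)\le T^{0.6}$.

After $\sigma$, let each particle follow its own independent rate one random walk, run at speed $r(\zeta)$. In a coalescence, delete one of the two particles. Except with probability $\exp(-T^{0.005})$, the walks have the following properties up to time $T+1$. None started outside $I$ reaches $u$. None started in $I$ moves by $D$, or moves by $T^{0.31}$ within a time span $3T^{0.6}$.

Suppose that $u$ becomes a blockade during $[T,T+1]$. Its particles have then stayed in $I$, where their speed differs from $r_1$ for a total time of at most $2T^{0.6}$. So $F$ of the walks started in $I$ are within $T^{0.31}$ of $u$ at their own time $r_1(T-\sigma)$. This has probability at most $(CT^{0.04}T^{0.31-0.5})^F$. Adding the three probabilities proves the lemma. $\square$

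We regard a blockade as an individual, born when its site fills and dying at the next annihilation there. Consider one born at a time $t\in(t_k,t_{k+1}]$. A *parent* is a blockade that was alive within distance $d_k$ at some time in $[t-d_k,t)$. The birth is *spontaneous* if there is no parent.

A $k$-block $B$ is *clean* if $3B$ contains no blockade during $[t_k/2,t_k]$. It is *balanced* if at time $t_k$ no state of any feature occupies more than $3/4$ of its vertices.

Fix a $(k+1)$-block $B$. The next two proofs use a list of at most $F^C$ costs, all carried by $11B\times[t_k/2,t_{k+1}]$. When a parameter is selected from the outcome, the list includes the costs for all its possible values. Merge the list into one cost $Y(B)$ by Lemma 2(i). Each listed cost is then at most $Y(B)+C\log F$.

**Lemma 11.** *Let $B'\subset7B$ be a clean $k$-block. Then $N_t(B')\le\Lambda^3Y(B)$ for $t\in[t_k,t_{k+1}]$. Moreover, if $Y(B)\le z+k$, then during this period no birth in $9B$ is spontaneous, and no clean $k$-block in $7B$ contains a blockade.*

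*Proof.* Let $y$ bound the listed costs. During $[t_k/2,t_k]$ we have $N(3B')\le F^2R(3B')$. By Lemma 3(a), $N(3B')\le CF^3\rho y$ at some time in this period. By Lemma 3(d), the later fluxes through the two blocks adjacent to $B'$ are at most $CF\Lambda^2y$. The first claim follows from (1).

Next fix a site and a unit time interval. By Lemma 10 and finite speed, a spontaneous birth there implies an event of conditional probability at most $d_k^{-F/10}$. That event is determined by the configuration about $d_k$ time units earlier and by the subsequent clocks within distance $Cd_k$. Multiply its Doob martingale by $d_k^{F/10}$, and average over the at most $d_k^C$ sites and time intervals. This defines a cost that exceeds $(F/10-C)\log d_k>2z+k$ whenever a birth in $9B$ is spontaneous. So there is no such birth if $Y(B)\le z+k$.

Choose an interval $I$ of length $\sqrt{t_k}$ in each block adjacent to $B'$. As above, $N(I)\le CF^3y\le d_k$ at some time in $[t_k/2,t_k]$. Apply Lemma 3(c) from the first time after $t_k/2$ at which $N(I)\le d_k$. A blockade born in $I$ either dies by an annihilation or is still there at time $t_{k+1}$. Hence at most $2d_k$ are born in $I$ during $(t_k,t_{k+1}]$.

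If $B'$ contained a blockade, its chain of parents would have to leave $3B'$, because $B'$ is clean. The chain would cross one of the two intervals $I$. This requires at least $\sqrt{t_k}/d_k-1>2d_k$ births in $I$, a contradiction. $\square$

The main step says that an isolated group of blockades can only survive by losing many particles.

**Lemma 12.** *Let $k\ge30$ and $Y(B)\le z$. Suppose that all the $k$-blocks in $7B$ are balanced, that at most $21$ of them are unclean, and that $B$ is unclean. Then $K_{t_k,t_{k+1}}(5B)\ge a:=\Lambda^6$.*

*Proof.* Suppose that fewer than $a$ particles are destroyed. All listed costs are at most $2z$, and we exhibit one that is larger.

*Step 1: a point that stays blocked.* Some blockade is alive in $3B$ at a time $s\in[t_{k+1}/2,t_{k+1}]$. Follow its parents back to one born by time $t_k$. By Lemma 11, this chain cannot enter a clean block, so it stays within distance $21\ell_k$ of its start.

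Keep only the oldest member that is alive at time $s$, and its ancestors. These ancestors died before $s$, so at most $a+2$ members remain. They lie within distance $(a+2)d_k$ of each other. Their lifetimes cover $[t_k,s]$ except for a total time of at most $(a+2)d_k$.

Since $k\ge30$, we have $(a+2)d_k\le\ell_k/a^2$. So there is a vertex $x_0$, on a fixed grid of mesh $\ell_k/a^2$, with the following property. The interval $J$ of radius $3\ell_k/a^2$ around $x_0$ contains a blockade throughout $[t_k,s]$, except for a total time of at most $\ell_k$.

Define a *pivot* site $b_t\in J$ as follows. It stays in place, except that it moves to a blockade of $J$ whenever there is one and its own site is not a blockade. It moves at most $a+1$ times.

*Step 2: choice of scales.* Consider the $43$ annuli around $x_0$ between the radii $F^{38j}\ell_k$ and $F^{38(j+1)}\ell_k$, for $0\le j\le42$. One of them meets no unclean block. Let $w$ be three times its inner radius, and put
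$$v=F^{25}w,\qquad D=F^{11}v.$$
Call the interval of radius $w$ around $x_0$ the *core*. Every block that meets the region outside the core and within distance $FD$ of $x_0$ is clean and has clean neighbors. This region lies in $5B$, and $t_k+3D^2<s$.

By Lemma 3(b), the jump rate within distance $Fv$ of $x_0$ has average at most $CzF^{-4}<F^{-2}$ over $[t_k+D^2,t_k+2D^2]$. So at some time $\sigma$ in this period there is no active particle within that distance. The particles there form $n\ge0$ blockades, all in the core.

Let $\varphi$ be the cutoff of the core with ramps of length $w$. By (1) and Lemma 3(d), $|Fn-N_{t_k}(\varphi)|\le2a$. So $n$ belongs to a set of at most $4a+1$ values known at time $t_k$. Choose also $\tau\in t_k+v^2\mathbb N$ with $v^2\le\tau-\sigma\le2v^2$. There are at most $F^C$ choices of $(x_0,j,n,\tau)$, and we build one cost for each.

*Step 3: an approximate supermartingale.* Define $g(m)=0$ for $m<n$, $g(n)=1$, and
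$$g(m)=(1-p)\,g(m-1)+p\,g(m-2)\qquad\text{for }m>n.$$
A collision among $m$ particles does not increase the expectation of $g(m)$.

Let $\psi_t(x)$ be twice the probability that a rate $r_1$ random walk from $x_0$, killed at distance $FD$, is at $x$ at time $\tau-t$. For $t\le\tau-v^2$, the standard heat kernel bounds give $\psi\le C/v$ and $|\nabla\psi|\le C/v^2$. In the core they give $|\Delta\psi|\le C/v^3$, and hence $|\nabla\psi|\le Cw/v^3$ by symmetry.

Let $N^i_t(x,y)$ be the number of particles of level $i$ between the vertices $x$ and $y$, and put
$$S_i(t)=\sum_{x<b_t<y}\psi_t(x)\psi_t(y)\,g\big(N^i_t(x,y)\big)\in[0,1].$$
Collisions contribute nonpositive drift to $S_i$. For the displacements, fix $x$ and write $G(y)=g(N^i_t(x,y))$. Combine the displacements from sites to the right of the pivot with the time derivative of $\psi_t(y)$. Summation by parts gives the drift
$$\frac{\psi_t(x)}2\sum_{u>b_t}\big(r_1-r(\zeta_t(u))\big)\,\nabla\psi_t(u)\,\nabla G(u),\tag{4}$$
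plus boundary terms at the pivot and at the killing boundary. Only sites occupied at level $i$ contribute to (4). The left side is symmetric.

We now bound everything that can increase $S_i$ on average, summed over the levels and accumulated up to time $\sigma$.

- *The core.* Sum the $r_1$ part of (4) by parts once more, and bound the other part by the jump rate. With the boundary term at the pivot, this gives drift at most $C(F+R(\text{core}))w/v^3$. By Lemma 3(a), the total is at most $CF^2D^2w/v^3\le1$.
- *Outside the core.* Only sites with $2\le\zeta<F$ contribute. Lemma 11 gives $N(3B')\le\Lambda^4$ for each of the at most $\Lambda$ blocks $B'$ involved. Lemma 3(a),(e) then gives $\int\Gamma(B')\le\Lambda^9\ell_k$. The total is at most $CF\Lambda^{10}\ell_k/v^2\le1$.
- *The killing boundary.* The total is at most $CF$ times the probability that the walk is killed, and so at most $C/F$.
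- *Jumps from the pivot.* These occur only while it is not a blockade, at total rate at most $1$. Each displacement changes $S_i$ by at most $C/v$. The total is at most $C\ell_k/v\le1$.
- *Moves of the pivot.* Each changes every $S_i$ by at most $C|J|/v$. The total is at most $CFa|J|/v\le1$.

Let $\mathcal E_t$ be the running sum of these bounds on the drifts and on the moves of the pivot, so that $\mathcal E_\sigma\le5$. Different levels do not jump together. Therefore
$$M_t=e^{-\mathcal E_t}\prod_{i=1}^F\frac{1+S_i(t)}{1+S_i(t_k)}$$
is a supermartingale, and we put its cost on the list.

*Step 4: initial and final values.* At time $t_k$, fix $i$ and $x<b_{t_k}$. If $q\ge3$, then $g(m)\le1-p/2$ for $m\ne n$. If $q=2$, then $g(m)=0$ unless $m\equiv n\pmod 2$. In both cases, the vertices $y$ with $G(y)>1-p/2$ all have the same state of feature $i$.

The blocks are balanced, so these vertices fill at most $4/5$ of $[x_0+D,x_0+2D]$. On this interval $\psi_{t_k}\ge c/D$. It follows that $S_i(t_k)\le1-cp$.

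At time $\sigma$, we have $N^i(x,y)=n$ whenever $x$ and $y$ lie on opposite sides of the core and within distance $Fv$ of $x_0$. So $S_i(\sigma)\ge1-CF^{-2}$. Hence $\log M_\sigma\ge cpF-C>2z$, a contradiction. $\square$

**Lemma 13.** *For any finite set $W$ of blocks, of any generations, the probability that all of them are unbalanced is at most $e^{-F|W|}$.*

*Proof.* If all are unbalanced, then one feature $i$ and one state $e$ are responsible for a subset $W'$ of $m\ge|W|/F^2$ blocks. By a union bound, it suffices to prove the bound $3\exp(-F^4m)$ for fixed $i$, $e$ and $W'$.

For a $k$-block $B\in W'$, choose $\varphi_B$ supported in $2B$, with $\mathbf 1_B/\ell_k\le\varphi_B\le1/\ell_k$, with sum at most $1.1$, and with Lipschitz constant $C/\ell_k^2$. Writing $k$ for the generation of $B$, put
$$U_t=\sum_{B\in W'}\sum_x\varphi_B(x)\mathbf 1\{\eta_{t\wedge t_k}(x,i)=e\},\qquad\mathcal J_t=\sum_{B\in W'}\ell_k^{-2}\int_0^{t\wedge t_k}R(3B).$$
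Our event implies $U_\infty\ge0.75m$.

The lengths $\ell_k$ grow geometrically, so $(\sum_B\varphi_B)^2\le C\sum_B\ell_k^{-2}\mathbf 1_{2B}$ for any subfamily of $W'$. Since $EU_0\le0.55m$, Hoeffding's inequality gives $P(U_0\ge0.65m)\le e^{-c\ell_0m}$.

Two neighbors copy each other at equal rates. So both the drift and the variance rate of $U$ are at most $C\,d\mathcal J/dt$. The jumps of $U$ are at most $C/\ell_0$. Thus $\exp(F^5(U_t-U_0)-CF^{10}\mathcal J_t)$ is a supermartingale for $\eta$, and
$$P\big(U_\infty-U_0\ge0.1m,\ \mathcal J_\infty\le F^{-6}m\big)\le\exp(-F^4m).$$

To bound $\mathcal J_\infty$, cut each time strip $(t_{j-1},t_j]$, where $t_{-1}=0$, into boxes of width $\sqrt{t_j}$. Lemma 3(a) bounds the integrated jump rate in such a box $Q$ by $CFt_jY_Q$. Summing geometric series gives
$$\mathcal J_\infty\le\sum_Q\omega_QY_Q,\qquad\omega_Q\le CF/\rho,\qquad\sum_Q\omega_Q\le CFm/\sqrt\rho .$$
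Lemma 2(ii), with $\alpha_Q=c\rho\,\omega_Q/F$, yields
$$P(\mathcal J_\infty>F^{-6}m)\le\exp\big(C\sqrt\rho\,m-c\rho F^{-7}m\big)\le\exp(-F^4m).\qquad\square$$

*Proof of Proposition 9.* For a $0$-block $B$, let $X(B)=z\mathbf 1\{B\text{ is unclean}\}$. For a $(k+1)$-block $B$, let
$$X(B)=Y(B)+z\mathbf 1\{7B\text{ contains an unbalanced }k\text{-block}\}.$$
By Proposition 4 and finite speed, the events that $0$-blocks are unclean are contained in negligible events with a bounded range of dependence. Combine this with Lemma 2(ii) and Lemma 13, using Hölder's inequality. We obtain absolute constants $\alpha,C_0>0$ such that
$$E\exp\Big(2\alpha\sum_{B\in W}X(B)\Big)\le e^{C_0|W|}\qquad\text{for every finite set }W\text{ of blocks}.\tag{5}$$

For a finite set $S$ of $k$-blocks, put
$$Z(S)=\prod_{B\in S}\mathbf 1\{B\text{ is unclean}\}\,e^{\theta N_{t_k}(B)}.$$
Consider all almost sure bounds of the form $Z(S)\le\sum_Wc_W\exp(2\alpha\sum_{B\in W}X(B))$, with constants $c_W\ge0$ and sets $W$ of blocks of generation at most $k$. Let $\|S\|$ be the infimum of $\sum_Wc_We^{C_0|W|}$ over these bounds. By (5), $EZ(S)\le\|S\|$. Since $\theta F\ell_0\le1$, we have $\|S\|\le e^{-\alpha z|S|}$ when $k=0$.

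Now let $S$ be a set of unclean $(k+1)$-blocks, and let $S'$ be the set of unclean $k$-blocks in $\bigcup_{B\in S}7B$. Apply (1) to a cutoff that equals $1$ on $\bigcup5B$ and is supported in $\bigcup7B$. Bound its fluxes by Lemma 3(d), whose costs we include in the lists, and bound the particles in clean blocks by Lemma 11. This gives
$$\sum_{B\in S}N_{t_{k+1}}(B)+K_{t_k,t_{k+1}}\Big(\bigcup_{B\in S}5B\Big)\le\sum_{B'\in S'}N_{t_k}(B')+8\Lambda^4\sum_{B\in S}Y(B).\tag{6}$$

Call $B\in S$ *exempt* if $k<30$ and $7B$ contains a block of $S'$, or if $k\ge30$ and $7B$ contains more than $21$ of them. The number $m(S')$ of exempt blocks is at most $7|S'|$ in the first case and $|S'|/3$ in the second. By Lemmas 11 and 12, every other $B\in S$ has $X(B)\ge z$ or $K_{t_k,t_{k+1}}(5B)\ge\Lambda^6$.

Multiply (6) by $\theta$, exponentiate, and sum over the possible sets $S'$. Since $8\theta\Lambda^4\le\alpha$ and $\theta\Lambda^6/5\ge\alpha z$,
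$$Z(S)\le\exp\Big(2\alpha\sum_{B\in S}X(B)\Big)\sum_{S'}Z(S')\,e^{-\alpha z(|S|-m(S'))}.$$
Consequently
$$\|S\|\le e^{C_0|S|}\sum_{S'}\|S'\|\,e^{-\alpha z(|S|-m(S'))}.\tag{7}$$
By Lemma 11, in the term $S'=\varnothing$ we may replace $z$ by $z+k$. We also have $\sum_{S'}\Lambda^{-|S'|}\le e^{7|S|}$, and $\log\Lambda=o(z)$ as $F\to\infty$.

For $k<30$, (7) therefore turns a bound $\|S'\|\le e^{-\beta z|S'|}$ into $\|S\|\le e^{-\beta'z|S|}$, with $\beta'=\frac12\min(\alpha,\beta/8)$. So $\|S\|\le\Lambda^{-2|S|}$ in all generations up to $30$.

For $k\ge30$, suppose that $\|S'\|\le\varepsilon_k\Lambda^{-2|S'|}$ for nonempty $S'$, where $\varepsilon_{30}=1$. Then $\|S'\|\le\varepsilon_k\Lambda^{-|S'|}\Lambda^{-3m(S')}$. Since $e^{-\alpha z}\le\Lambda^{-3}$, (7) gives, for nonempty $S$,
$$\|S\|\le(\varepsilon_k+e^{-\alpha k})\,(C\Lambda^{-3})^{|S|}.$$
We may thus take $\varepsilon_{k+1}=(\varepsilon_k+e^{-\alpha k})/2$, so that $\varepsilon_k\le Ce^{-ck}$.

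In particular $EZ(\{B\})\le Ce^{-ck}$ for every $k$-block $B$. This handles the event that $B$ is unclean. On the event that it is clean, both assertions follow from Lemma 11 and the exponential tail of a cost. $\square$

## 5. Rate of extinction of the particles

From now on, constants may depend on $F$, $q$ and $m$. The rates of $\eta$ and $\bar\eta$ differ only at sites with two or more particles. We first show that such sites are much rarer than $t^{-1/2}$. Put $\mu(t)=P(\zeta_t(u)\ge2)$.

**Lemma 14.** *There is $\delta\in(0,1/2)$ such that*
$$\mu(t)\le C(1+t)^{-1/2}\qquad\text{and}\qquad\int_0^t\mu(s)\,ds\le Ct^{1/2-\delta}.$$

*Proof.* Let $B$ be a $k$-block, and let $N^*$ be the maximum of $N_t(3B)$ over $[t_k,t_{k+1}]$. By Proposition 9, (1) and Lemma 3(d), $E(N^*)^2\le C$. On this period $\ell_k$ is comparable to $\sqrt t$. Translation invariance now gives the first bound.

By Proposition 9 and the Cauchy–Schwarz inequality, the expected number of blockades in $B$ is at most $Ce^{-ck}$ at each time of the period. For the other sites, take expectations in the drift inequality from the proof of Lemma 3(e), and use Lemma 3(a):
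$$E\int_{t_k}^{t_{k+1}}\Gamma(B)\le C\ell_k\,E(N^*)^2+\frac C{\ell_k}\,E\Big[N^*\int_{t_k}^{t_{k+1}}R(3B)\Big]\le C\ell_k .$$
Dividing by $\ell_k$ gives $\int_{t_k}^{t_{k+1}}\mu\le C+Ce^{-ck}\sqrt{t_k}$. Sum over $k$. $\square$

Let $\bar P_t$ be the semigroup of $\bar\eta$, and let $f$ be a function of the cultures at $m$ vertices with $|f|\le1$. For a site $u$ and a feature $i$, let $\eta'$ and $\eta''$ be the two configurations obtained from $\eta$ by copying feature $i$ across $u$. Define
$$\beta_f(t)=\sum_{u,i}\sup_\eta\big|\bar P_tf(\eta')+\bar P_tf(\eta'')-2\bar P_tf(\eta)\big|.$$
Differentiating $s\mapsto E\,\bar P_{t-s}f(\eta_s)$ gives
$$|Ef(\eta_t)-Ef(\bar\eta_t)|\le\int_0^t\mu(s)\,\beta_f(t-s)\,ds.\tag{8}$$

**Lemma 15.** *Uniformly in $f$ and in the $m$ vertices, $\beta_f(t)\le C\log(2+t)/\sqrt{1+t}$. For $f=\mathbf 1\{\eta(0,i)\ne\eta(1,i)\}$, we have $\beta_f(t)\le C/(1+t)$.*

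*Proof.* By duality [5], $\bar P_tf(\eta)$ is the average of $f$ with the states read from $\eta$ at the endpoints of coalescing rate $r_1$ walks. The walks of different features are independent. Fix $i$ and condition on the walks of the other features.

Decompose the walks of feature $i$ at their last coalescence time $s$, taking $s=0$ if there is none. By the Karlin–McGregor formula [6], walks from $y_1<\dots<y_n$ reach $\mathbf x=(x_1<\dots<x_n)$ in time $t-s$ without meeting with probability
$$\pi(\mathbf x)=\det\big[p_{t-s}(x_l-y_j)\big]_{j,l},$$
where $p_t$ is the transition function of one walk. The determinant vanishes when two of the $x_l$ coincide.

In the second difference at $u$, pair each $\mathbf x$ that has $x_l=u-1/2$ with the vector $\mathbf x+\mathbf e_l$ in which this coordinate is $u+1/2$. Their combined contribution is at most $4|\pi(\mathbf x)-\pi(\mathbf x+\mathbf e_l)|$. This also covers the case where both vertices are occupied, since the second determinant is then zero. Expanding the determinant, the sum over $u$ is at most
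$$C\|\nabla p_{t-s}\|_1\le C(1+t-s)^{-1/2}.$$

The meeting time of two walks at distance $x$ has density $(x/s)p_{2s}(x)\le C/(1+s)$. Therefore
$$\beta_f(t)\le\frac C{\sqrt{1+t}}+\int_0^t\frac{C\,ds}{(1+s)\sqrt{1+t-s}},$$
which gives the first bound.

For the second, only two walks that start at $0$ and $1$ and do not meet contribute. Up to sign, their determinant is $\nabla p_t(x_1)p_t(x_2)-p_t(x_1)\nabla p_t(x_2)$. Its gradients have $\ell^1$ norm at most $C/(1+t)$. $\square$

*Proof of Theorem 1.* For (b), split the integral in (8) at $s=t-t^{1-\delta}$. Use the integrated bound of Lemma 14 on the first part and the pointwise bound on the second. By Lemma 15, both parts are $O(t^{-\delta/2}\log t)$.

For (a), let $n(t)$ and $\bar n(t)$ be the probabilities that $0$ and $1$ disagree on feature $i$ in $\eta_t$ and $\bar\eta_t$. By duality and the reflection principle,
$$\bar n(t)=\Big(1-\frac1q\Big)\big(p_{2t}(0)+p_{2t}(1)\big)=\frac{1-1/q}{\sqrt{\pi r_1t}}\,\big(1+O(1/t)\big).$$
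By (8) and Lemmas 14 and 15,
$$\int_0^{2t}|n(s)-\bar n(s)|\,ds\le Ct^{1/2-\delta}\log t .$$
Particles are never created and their law is translation invariant, so their density $n$ is nonincreasing. With $h=t^{1-\delta/2}$, the value $n(t)$ therefore lies between the averages of $n$ over $[t,t+h]$ and $[t-h,t]$. Both averages equal $\bar n(t)\big(1+O(t^{-\delta/2}\log t)\big)$. This proves the theorem with $\gamma=\delta/3$. $\square$
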